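\documentclass[letterpaper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[algo2e,linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[margin=1in]{geometry}
\usepackage{xspace}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\UMVD}{\textsc{Ultrametric Violation Distance}\xspace}
\newcommand{\CClust}{\textsc{Correlation Clustering}\xspace}
\newcommand{\xin}{x_{\mathrm{in}}}
\newcommand{\lev}{\tilde{\ell}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{A Simple 4-Approximation for Ultrametric Violation Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the \UMVD problem: given a positive distance for every pair of $n$ points, change as few distances as possible to obtain an ultrametric. Charikar and Gao [SODA, 2024] gave a randomized 5-approximation, and An, Kao, Lee, and Lee [FOCS, 2025] matched this ratio with a simpler, deterministic algorithm.

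Our main result is a still simpler proof, which also lowers the ratio to 4. At each level of the standard LP relaxation, the algorithm removes a maximal matching of edges of intermediate length and splits what is left into connected components. The analysis pays for the edges one or two at a time, using a single triangle inequality for each group of two. A small change gives a 6-approximation on complete $k$-partite graphs, where Charikar and Gao obtained 16.
\end{abstract}

\section{Introduction}
\label{sec:intro}

An ultrametric is a metric $x$ in which $x(i,j)\le\max\{x(i,k),x(k,j)\}$ for all points $i,j,k$. Ultrametrics are the distances that come from hierarchical clusterings, and fitting such tree-like distances to noisy measurements has been studied since the 1960s~\cite{CE67}. When the error is measured by the number of distances that change, the fitting problem is called \UMVD. Its instances with two distinct distances are those of \CClust~\cite{BBC04}.

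Cohen-Addad, Fan, Lee, and de Mesmay~\cite{CFLM22} introduced the problem and approximated it within a large constant. Charikar and Gao~\cite{CG24} brought the ratio down to 5 by rounding an LP relaxation with random pivots. An, Kao, Lee, and Lee~\cite{AKLL25} then reached 5 deterministically by cutting out balls, and theirs is the simplest proof we know of. Both proofs rest on averaging, over the pivots in one case and over the edges of a cut in the other. This suggests a question:
\begin{center}
\emph{Can the LP be rounded so that every modified edge is paid for locally,\\ by itself and at most one other edge?}
\end{center}
We show that it can, and that the ratio improves as a result.

\subsection{Our Results}

\begin{theorem}[see Theorem~\ref{thm:complete}]
\label{res:complete}
\UMVD has a deterministic polynomial-time $4$-approximation algorithm.
\end{theorem}

This contains the main theorem of~\cite{CG24}. The full proof is in Sections~\ref{sec:prelim}--\ref{sec:complete}, and the only outside fact it uses is that linear programs can be solved in polynomial time.

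The same argument applies when the distances are specified only on the edges of a complete $k$-partite graph, for which~\cite{CG24} gives a 16-approximation.

\begin{theorem}[see Theorem~\ref{thm:partite}]
\label{res:partite}
On complete $k$-partite graphs, \UMVD has a deterministic polynomial-time $6$-approximation algorithm.
\end{theorem}

We do not address the weighted variant that is also studied in~\cite{CG24}.

\subsection{Techniques}

\paragraph{Removing two vertices at once.}
The LP gives a metric $y_\ell$ with values in $[0,1]$ for each input distance $d_\ell$. We refine a partition level by level, and edges cut at level $\ell$ receive distance $d_\ell$. If all clusters are kept to diameter at most $\frac12$, there is only one way to modify an edge whose LP cost is below $\frac14$: to cut it too early, while its length is below $\frac14$.

Splitting a cluster into the connected components of its edges of length at most $\frac14$ never does this. A component can have diameter above $\frac12$, but then it contains an edge $(u,v)$ with length in $(\frac12,\frac34]$. Making either endpoint a singleton may be expensive compared with the LP cost of the edges that this cuts. Our observation is that making \emph{both} endpoints singletons is always affordable. For every other vertex $i$ of the cluster, the edges $(u,i)$ and $(v,i)$ are cut together, and the triangle inequality on $u,v,i$ shows that the two pay for themselves.

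\paragraph{Comparison with earlier proofs.}
In~\cite{CG24}, an edge can be modified and charged in many recursive calls. The proof therefore sorts edges into three classes and triangles into five, sets charges for the combinations, and bounds the expected total charge by induction on the recursion. The proof in~\cite{AKLL25} applies a paradigm with two ingredients. The first is a property of optimal LP solutions, which bounds by the LP value the number of pairs that should be separated but have length below 1. The second is a cutting routine that chooses between a ball and a singleton by comparing a sum of distances with the sizes of two balls, and that guarantees a large average length for certain cut pairs. Our proof has no counterpart to any of these steps. It works for every feasible LP solution, and the rounding only compares single LP variables with constants.

\paragraph{Ideas from earlier work.}
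The LP is that of~\cite{CFLM22,CG24}, following~\cite{AC11}. Letting edges of large LP cost pay for themselves is an idea of~\cite{CG24}. The top-down refinement into clusters of diameter at most $\frac12$ follows~\cite{AKLL25}, which is the closest work to ours. The thresholds $\frac14,\frac12,\frac34$, and the triangle-inequality estimates that go with them, appear in the ball-based 4-approximation for \CClust of Charikar, Guruswami, and Wirth~\cite{CGW05}. Taking both endpoints of a maximal matching is familiar from vertex cover. To our knowledge, the new part is the use of such a matching in place of pivots and balls, together with the resulting pairing of edges.

\subsection{Further Related Work}

\paragraph{Other objectives and tree metrics.}
Ultrametric fitting is solvable exactly for the $\ell_\infty$ error~\cite{FKW93} and within a constant factor for the $\ell_1$ error~\cite{CDK21,AKLL25}. Kipouridis~\cite{Kip23} proved that a $\rho$-approximation for \UMVD yields a $6\rho$-approximation for fitting a tree metric with the fewest disagreements. Theorem~\ref{res:complete} thus lowers the ratio for that problem from 30 to 24.

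\paragraph{Parameterized algorithms.}
Kernels and single-exponential algorithms for \UMVD, with the number of modified distances as the parameter, are given in~\cite{FGM26,BLL26}.

\subsection{Organization}
Section~\ref{sec:prelim} defines the problem and the LP, and Section~\ref{sec:algo} gives the algorithm. Section~\ref{sec:complete} proves the ratio 4. Section~\ref{sec:partite} treats $k$-partite graphs and is not needed for the main result.

\section{Preliminaries}
\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$. An \emph{edge} is an unordered pair $e=(i,j)$ of distinct vertices of $[n]$.

\subsection{The Ultrametric Violation Distance Problem}

The input is a distance $\xin(e)>0$ for every edge $e$. A solution is an ultrametric $x$ on $[n]$, and it \emph{modifies} $e$ if $x(e)\ne\xin(e)$. Let $\OPT$ be the least number of edges modified by a solution. Let $d_1>\dots>d_L$ be the distinct input distances, and define the \emph{input level} $\lev(e)$ by $\xin(e)=d_{\lev(e)}$.

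\subsection{LP Relaxation}

The variable $y_\ell(e)$ stands for the statement that $e$ receives distance at least $d_\ell$. We put $y_\ell(i,i)=0$, and define the \emph{LP cost} of an edge as
\[
c(e)=1-y_{\lev(e)}(e)+y_{\lev(e)-1}(e).
\]
The relaxation is
\begin{align}
\text{minimize}\quad & \textstyle\sum_e c(e) \notag\\
\text{subject to}\quad & y_\ell(i,j)\le y_\ell(i,k)+y_\ell(k,j) && \forall\,\ell\in[L],\ i,j,k\in[n], \label{eq:triangle}\\
& 0=y_0(e)\le y_1(e)\le\dots\le y_L(e)=1 && \forall\, e. \label{eq:monotone}
\end{align}
By~\eqref{eq:monotone}, every LP cost lies in $[0,1]$.

\begin{lemma}
\label{lem:relax}
The LP has a feasible solution of value at most $\OPT$.
\end{lemma}
\begin{proof}
Take an optimal ultrametric $x$. For $0<\ell<L$, let $y_\ell(e)$ be $1$ if $x(e)\ge d_\ell$ and $0$ otherwise, and let $y_0(e)=0$ and $y_L(e)=1$. Then~\eqref{eq:monotone} holds, and~\eqref{eq:triangle} follows from the ultrametric inequality. Every edge that $x$ does not modify has LP cost $0$, and the others have LP cost at most $1$.
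\end{proof}

\section{Matching-based Algorithm}
\label{sec:algo}

Fix a feasible LP solution $y$. At level $\ell$, call an edge $e$
\[
\emph{short}\ \text{ if }\ y_\ell(e)\le\tfrac14,
\qquad\qquad
\emph{medium}\ \text{ if }\ \tfrac12<y_\ell(e)\le\tfrac34 .
\]
Algorithm~\ref{alg:round} builds partitions $\cP_0,\dots,\cP_L$ of $[n]$ into \emph{clusters}, each partition refining the one before. An edge is \emph{cut at level $\ell$} if its endpoints share a cluster in $\cP_{\ell-1}$ but not in $\cP_\ell$.

\begin{algorithm2e}[ht]
\caption{\textsc{Match-and-Split}$(y)$}
\label{alg:round}
\DontPrintSemicolon
$\cP_0\gets\{[n]\}$, and $\cP_1,\dots,\cP_L\gets\emptyset$\;
\For{$\ell=1,\dots,L$}{
  \ForEach{$S\in\cP_{\ell-1}$}{
    $R\gets S$\;
    \While{some edge $(u,v)$ inside $R$ is medium at level $\ell$}{
      remove $u$ and $v$ from $R$, and add $\{u\}$ and $\{v\}$ to $\cP_\ell$\label{line:remove}\;
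    }
    add to $\cP_\ell$ the connected components of the graph of short edges on $R$\label{line:split}\;
  }
  $x(e)\gets d_\ell$ for every edge $e$ cut at level $\ell$\;
}
\Return{$x$}
\end{algorithm2e}

\begin{lemma}
\label{lem:ultra}
Every edge is cut at exactly one level, and $x$ is an ultrametric.
\end{lemma}
\begin{proof}
No edge is short at level $L$, so $\cP_L$ consists of singletons. This gives the first claim. If $(i,j)$ is cut at level $\ell$, then a third vertex $k$ cannot share a cluster of $\cP_\ell$ with both $i$ and $j$. So $(i,k)$ or $(k,j)$ is cut at a level at most $\ell$, and receives a distance at least $d_\ell=x(i,j)$.
\end{proof}

\begin{lemma}
\label{lem:diam}
If $i$ and $j$ share a cluster of $\cP_\ell$, then $y_\ell(i,j)\le\frac12$.
\end{lemma}
\begin{proof}
We may assume $\ell\ge1$ and $i\ne j$, so the cluster was formed on line~\ref{line:split}. Walk from $i$ to $j$ along short edges of $R$. The value $y_\ell(i,\cdot)$ starts at $0$ and, by~\eqref{eq:triangle}, grows by at most $\frac14$ per step. It never lies in $(\frac12,\frac34]$, because $R$ has no medium edge left. Hence it never exceeds $\frac12$.
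\end{proof}

\section{4-Approximation Analysis for Complete Graphs}
\label{sec:complete}

\begin{theorem}
\label{thm:complete}
For any feasible $y$, Algorithm~\ref{alg:round} modifies at most $4\sum_e c(e)$ edges. With an optimal $y$, it is a deterministic polynomial-time $4$-approximation for \UMVD.
\end{theorem}

An edge $e$ cut at level $\ell$ is \emph{early} if $\ell<\lev(e)$, \emph{on time} if $\ell=\lev(e)$, and \emph{late} if $\ell>\lev(e)$. The modified edges are exactly the early and the late ones.

\begin{lemma}
\label{lem:cost}
If $e$ is cut at level $\ell$, then
\[
c(e)\ \ge\
\begin{cases}
y_\ell(e) & \text{if $e$ is early,}\\
1-y_\ell(e) & \text{if $e$ is on time,}\\
\frac12 & \text{if $e$ is late.}
\end{cases}
\]
\end{lemma}
\begin{proof}
We use~\eqref{eq:monotone}. If $e$ is early, then $c(e)\ge y_{\lev(e)-1}(e)\ge y_\ell(e)$. If $e$ is on time, then $c(e)\ge 1-y_{\lev(e)}(e)=1-y_\ell(e)$. If $e$ is late, then $c(e)\ge1-y_{\lev(e)}(e)\ge1-y_{\ell-1}(e)\ge\frac12$, where the last step is Lemma~\ref{lem:diam} applied to $\cP_{\ell-1}$.
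\end{proof}

When line~\ref{line:remove} removes $u$ and $v$, each vertex $i$ that stays in $R$ defines a \emph{couple} $\{(u,i),(v,i)\}$. Both of its edges are cut at the current level. Couples are pairwise disjoint, since a removed vertex is a singleton from then on.

\begin{lemma}
\label{lem:couple}
A couple with $m$ modified edges has total LP cost at least $m/4$.
\end{lemma}
\begin{proof}
Let the couple be $\{(u,i),(v,i)\}$, formed at level $\ell$, so that $\frac12<y_\ell(u,v)\le\frac34$. There is nothing to prove if both edges are on time. Up to exchanging $u$ and $v$, three cases remain, and we apply Lemma~\ref{lem:cost} in each.
\begin{description}
\item[Some edge is late.] Here $m\le2$, and the late edge alone has LP cost at least $\frac12$.
\item[Both edges are early.] Here $m=2$, and by~\eqref{eq:triangle},
\[
c(u,i)+c(v,i)\ \ge\ y_\ell(u,i)+y_\ell(v,i)\ \ge\ y_\ell(u,v)\ >\ \tfrac12 .
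\]
\item[$(u,i)$ is early and $(v,i)$ is on time.] Here $m=1$, and by~\eqref{eq:triangle},
\[
c(u,i)+c(v,i)\ \ge\ y_\ell(u,i)+1-y_\ell(v,i)\ \ge\ 1-y_\ell(u,v)\ \ge\ \tfrac14 .\qedhere
\]
\end{description}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Consider an edge $e$ that is in no couple and is cut at level $\ell$. Either it is a medium edge removed on line~\ref{line:remove}, or it joins two components on line~\ref{line:split}. In both cases $y_\ell(e)>\frac14$, so if $e$ is modified, then $c(e)\ge\frac14$ by Lemma~\ref{lem:cost}. Summing over these edges and, by Lemma~\ref{lem:couple}, over the couples, we find that at most $4\sum_e c(e)$ edges are modified.

For an optimal $y$ this is at most $4\cdot\OPT$ by Lemma~\ref{lem:relax}, and the output is an ultrametric by Lemma~\ref{lem:ultra}. Since $L\le\binom n2$, the LP has polynomial size. The rounding takes $O(n^2)$ time per level.
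\end{proof}

\section{6-Approximation Analysis for $k$-Partite Graphs}
\label{sec:partite}

Now $[n]$ is divided into $k\ge2$ nonempty parts, and $\xin$ is \emph{specified} only on edges between different parts. The output is still an ultrametric on all of $[n]$, but an unspecified edge never counts as modified. We keep the LP variables and constraints for all edges, and put $c(e)=0$ for unspecified $e$. The proof of Lemma~\ref{lem:relax} is unchanged.

We run Algorithm~\ref{alg:round} with new thresholds. At level $\ell$, an edge $e$ is short if $y_\ell(e)\le\frac16$. It is medium if
\[
\text{$e$ is unspecified and }\tfrac13\le y_\ell(e)\le\tfrac56,
\qquad\text{or}\qquad
\text{$e$ is specified and }\tfrac12<y_\ell(e)\le\tfrac23 .
\]
The while loop chooses an unspecified medium edge whenever $R$ contains one.

\begin{theorem}
\label{thm:partite}
With these changes and an optimal $y$, Algorithm~\ref{alg:round} is a deterministic polynomial-time $6$-approximation for \UMVD on complete $k$-partite graphs.
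\end{theorem}
\begin{proof}
Lemma~\ref{lem:ultra} holds as before. So does Lemma~\ref{lem:diam}, because a short step is at most $\frac16$ and every edge with length in $(\frac12,\frac23]$ is medium. Hence Lemma~\ref{lem:cost} holds for specified edges. In particular, a modified edge $e$ cut at level $\ell$ with $y_\ell(e)>\frac16$ has $c(e)\ge\frac16$. This covers all edges outside couples.

It remains to show that a couple $\{(u,i),(v,i)\}$ formed at level $\ell$, with $m$ modified edges, has LP cost at least $m/6$. If neither edge is specified, then $m=0$.
\begin{description}
\item[Both edges are specified.] Since $\frac13\le y_\ell(u,v)\le\frac56$, the three cases in the proof of Lemma~\ref{lem:couple} give LP cost at least $\frac12$, $\frac13$, and $\frac16$, respectively. Each is at least $m/6$.
\item[Exactly one edge, say $(u,i)$, is specified.] Then $v$ and $i$ lie in one part and $u$ lies in another. So $(u,v)$ is specified and $\frac12<y_\ell(u,v)\le\frac23$. The loop chose $(u,v)$ while the unspecified edge $(v,i)$ was inside $R$, so $y_\ell(v,i)\notin[\frac13,\frac56]$. Therefore $y_\ell(u,i)\ge|y_\ell(u,v)-y_\ell(v,i)|>\frac16$, and $c(u,i)\ge\frac16$ if $(u,i)$ is modified.
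\end{description}
Summing as before, at most $6\sum_e c(e)\le6\cdot\OPT$ edges are modified.
\end{proof}

\begin{thebibliography}{CFLM22}

\bibitem[AC11]{AC11}
Nir Ailon and Moses Charikar.
\newblock Fitting tree metrics: Hierarchical clustering and phylogeny.
\newblock {\em SIAM J. Comput.}, 40(5):1275--1291, 2011.

\bibitem[AKLL25]{AKLL25}
Hyung-Chan An, Mong-Jen Kao, Changyeol Lee, and Mu-Ting Lee.
\newblock Handling LP-rounding for hierarchical clustering and fitting distances by ultrametrics.
\newblock In {\em FOCS}, 2025. arXiv:2504.06700.

\bibitem[BBC04]{BBC04}
Nikhil Bansal, Avrim Blum, and Shuchi Chawla.
\newblock Correlation clustering.
\newblock {\em Machine Learning}, 56:89--113, 2004.

\bibitem[BLL$^+$26]{BLL26}
Sayan Bandyapadhyay, William Lochet, Daniel Lokshtanov, Saket Saurabh, Chinmay Sonar, Vaishali Surianarayanan, and Jie Xue.
\newblock How to fix a broken metric: A linear kernel, tight bounds, and tree metrics.
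\newblock arXiv:2610.07690, 2026.

\bibitem[CDK$^+$21]{CDK21}
Vincent Cohen-Addad, Debarati Das, Evangelos Kipouridis, Nikos Parotsidis, and Mikkel Thorup.
\newblock Fitting distances by tree metrics minimizing the total error within a constant factor.
\newblock In {\em FOCS}, pages 468--479, 2021.

\bibitem[CE67]{CE67}
Luigi L. Cavalli-Sforza and Anthony W. F. Edwards.
\newblock Phylogenetic analysis: Models and estimation procedures.
\newblock {\em American Journal of Human Genetics}, 19(3):233--257, 1967.

\bibitem[CFLM22]{CFLM22}
Vincent Cohen-Addad, Chenglin Fan, Euiwoong Lee, and Arnaud de Mesmay.
\newblock Fitting metrics and ultrametrics with minimum disagreements.
\newblock In {\em FOCS}, pages 301--311, 2022.

\bibitem[CG24]{CG24}
Moses Charikar and Ruiquan Gao.
\newblock Improved approximations for ultrametric violation distance.
\newblock In {\em SODA}, pages 1704--1737, 2024. arXiv:2311.04533.

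\bibitem[CGW05]{CGW05}
Moses Charikar, Venkatesan Guruswami, and Anthony Wirth.
\newblock Clustering with qualitative information.
\newblock {\em J. Comput. Syst. Sci.}, 71(3):360--383, 2005.

\bibitem[FGM26]{FGM26}
Fedor V. Fomin, Petr A. Golovach, and Yash Hiren More.
\newblock Ultrametric violation distance: Polynomial kernel and FPT algorithm.
\newblock arXiv:2608.09546, 2026.

\bibitem[FKW93]{FKW93}
Martin Farach, Sampath Kannan, and Tandy Warnow.
\newblock A robust model for finding optimal evolutionary trees.
\newblock In {\em STOC}, pages 137--145, 1993.

\bibitem[Kip23]{Kip23}
Evangelos Kipouridis.
\newblock Fitting tree metrics with minimum disagreements.
\newblock In {\em ESA}, volume 274 of {\em LIPIcs}, pages 70:1--70:10, 2023.

\end{thebibliography}

\end{document}
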